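# Quasi-Periodic Updating Localizes the Bak-Sneppen Model at an Exact Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional Bak-Sneppen model in which each fitness follows a sine map with its own random frequency. Simulations have placed this model in a new universality class of self-organized criticality. We prove that, for a broad class of frequency distributions and uniform initial phases, a large system is not critical on any time scale polynomial in its size $N$. The threshold is exactly $1/4$, avalanches cover $N^{o(1)}$ sites, and the all-return exponent is zero. The cause is a family of rare blocks that lock into stable cycles and trap the activity.

---

Slowly driven systems can develop bursts of activity on all scales without the tuning of any parameter. This is known as self-organized criticality (SOC) [1], and the Bak-Sneppen (BS) model of evolution [2] is its standard example with extremal dynamics. For random updating, the stationary state is now understood rigorously. Completing the program of Meester and Znamenski [3], Hénard [4] proved that the fitnesses become independent and uniform above a threshold. On the ring its value, about $0.667$, is known from simulations [5].

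De Los Rios, Valleriani and Vega [6] asked whether the noise can be removed. They found numerically that periodic maps with disordered frequencies preserve SOC in a new class, with all-return exponent $\tau_a\simeq0.33$. Their later study [7] gave $\tau_a\simeq0.38$ and reported that the class depends on the frequency distribution. Criticality induced by diversity has also been reported for integrate-and-fire oscillators [8]. We know of no rigorous result for the model of Refs. [6,7]. In this Letter we determine its threshold exactly, and we show that the reported scaling does not survive in large systems.

The model lives on a ring of $N$ sites. Site $j$ has a phase $\theta_j\in\mathbb R/\mathbb Z$, a frequency $\omega_j$ and the fitness
$$f_j=\sin^2(\pi\theta_j).\tag{1}$$
We call $|\theta_j|$, the distance from $\theta_j$ to the nearest integer, its *height*. At step $t$ the lowest site $X_t$ *fires*: this site and its two neighbors are *updated* by $\theta\mapsto\theta+\omega$, each with its own frequency. After $n$ updates a fitness equals $[1+\sin(2\pi\omega_jn+\text{const})]/2$, which is the periodic rule of Refs. [6,7].

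Reversing the signs of both $\theta_j$ and $\omega_j$ changes nothing, so we take $0<\omega_j\le1/2$. We assume that the frequencies are independent, with a common bounded density that is positive on some interval $(0,\omega_*)$, where $\omega_*\le1/3$. Any uniform distribution covering a full period qualifies. The initial phases are independent and uniform, and independent of the frequencies. Ties then have probability zero.

The threshold is measured by the gap $G(t)$, the largest fitness that has fired up to time $t$ [5]. An avalanche at level $f_0$ is a maximal run of firings below $f_0$ that follows a firing at or above $f_0$. The all-return distribution of a run of length $T$ is
$$P_a(s)=T^{-1}\,\#\{t:\ 0\le t<t+s<T,\ X_{t+s}=X_t\}.$$

**Theorem.** *Fix $K>2$ and $0<\delta<1$, and let $T=\lfloor N^K\rfloor$. With probability tending to one as $N\to\infty$, the following hold.*

*(i) $|G(t)-1/4|<\delta$ whenever $N^{1+\delta}\le t<T$.*

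*(ii) At each $t<T$, the sites with fitness below $G(t)$ lie in an interval of at most $N^\delta$ sites. Up to time $T$, the firings of each avalanche also lie in one such interval.*

*(iii) For every integer $S$ with $2N^\delta\le S\le N^{K/2-1-\delta}$,*
$$\frac1S\sum_{s=1}^SP_a(s)\ge\frac18N^{-\delta}.\tag{2}$$

Here $K$ is arbitrarily large and $\delta$ arbitrarily small. Hence (2) excludes any decay $P_a(s)\le Cs^{-\tau_a}$ with $\tau_a>0$ over lags extending to a power of $N$. In this sense $\tau_a=0$.

We begin the proof by counting updates. Fix $0<b<1/2$, and call a time interval in $[0,T)$ *admissible* if all its firings occur at heights at most $b$. In such an interval, let $u_j$ be the number of firings of $j$. Let $v_j\ge u_j$ be the number of updates applied to $j$ while its phase is in the arc $A=[-b,b]$.

For $2b<a<1$, majorize the indicator of $A$ by a trigonometric polynomial of mean $a$, and sum it along the orbit of site $j$. This gives
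$$u_j\le v_j\le a(u_{j-1}+u_j+u_{j+1})+D_j,\qquad D_j=C\sum_{l=1}^{l_0}|l\omega_j|^{-1},\tag{3}$$
where $C$ and $l_0$ depend only on $a$ and $b$. Since the density is bounded, $\mathbb P(D_j>x)=O(1/x)$. Thus $\mathbb E D_j^p<\infty$ for $p<1$, and Markov's inequality with $(\sum D_j)^p\le\sum D_j^p$ gives $\sum_jD_j=o(N^{1+\delta})$ in probability.

If $b<1/6$ we can take $a<1/3$. Summing (3) over $j$ then shows that an admissible interval lasts at most $\sum_jD_j/(1-3a)$ steps. Since $\sin^2(\pi/6)=1/4$, this proves the lower bound in (i). It is a deterministic form of the mean-field and branching bounds for the random model [9,10].

The rest depends on two kinds of rare regions, in the spirit of Griffiths [11]. Call a site *$B$-shielded* on one side if its neighbor on that side fires at most $B$ times in every admissible interval in which the site itself does not fire.

**(A) Shields.** *For every $b>1/6$ sufficiently close to $1/6$, there are constants $B\ge1$ and $c_0>0$ with the following property. There is an event of probability at least $c_0N^{-\delta/4}$, depending only on the frequencies of the $O(\log N)$ sites on one side of a given site, on which that site is $B$-shielded on that side.*

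**(B) Traps.** *Let $1/6<b\le0.18$ and $B\ge1$. There is a finite block, with a nonempty open set of initial phases and of frequencies in $(0,\omega_*)$, all independent of $N$, with the following property. If the two extreme sites of the block are $B$-shielded on their outer sides, then the whole interval $[0,T)$ is admissible.*

Let us first see how these statements give the theorem. Choose $b\le0.18$ as in (A), with $\sin^2(\pi b)<1/4+\delta$. A trap flanked by two shields occupies $O(\log N)$ sites and has probability at least a constant times $N^{-\delta/2}$. Disjoint regions are independent, so with high probability the ring contains one. This proves the upper bound in (i).

Call a site a *wall* if it has a shield on each side, frequency at most $1/(10B)$ and initial height above $0.4$. Before its first firing a wall receives at most $2B$ updates, so its height stays above $0.2>b$. It therefore never fires before $T$. By the same independence argument, with high probability every interval of $\lfloor N^\delta\rfloor$ sites contains a wall. The walls cut the ring into *cells*, and a firing in one cell changes nothing in another.

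At each time, all sites outside the active cell have fitness at least $G(t)$. This follows by induction. If the activity stays in its cell, the other cells are unchanged and also lie above the new minimum. If it moves to another cell, the new minimum is at least the previous gap, so it equals the new gap. In particular, the activity changes cell only at a *record*, meaning a firing at least as high as all earlier ones. No record occurs during an avalanche, which proves (ii).

Records are rare. Suppose site $j$ produces $r+1$ of them in one half of the circle. Their phases are monotone, so the numbers $k_1,\dots,k_r$ of updates between them satisfy $\sum k_i\le T$ and $\sum|k_i\omega_j|\le1/2$. Some $k\le3T/r$ therefore has $|k\omega_j|\le2/r$, an event of probability $O(T/r^2)$. The expected total number of records is thus $O(N\sqrt T)$, and with high probability there are at most $N^{1+\delta/2}\sqrt T$.

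Now divide $[0,T)$ into periods of $S$ steps. For $S$ as in (iii), at least $T/(2S)$ periods contain no change of cell. By the Cauchy-Schwarz inequality, each of them contains at least $(S^2N^{-\delta}-S)/2\ge S^2N^{-\delta}/4$ pairs of times at which the same site fires. This proves (2).

We turn to (A). The idea is that a slow site next to a faster one always wastes some visits to $A$. Let $k=\lceil2/\omega_*\rceil$. Call $(j,j+1)$ a *lossy pair* if $\omega_j\le1/(6k)$ and $\omega_*/2\le\omega_{j+1}\le\omega_*$. A given pair is lossy with probability $p_0>0$. For such a pair and $b\ge1/6$, we claim that in every admissible interval
$$(v_j-u_j)+(v_{j+1}-u_{j+1})\ge\frac{u_j}{2k}-1.\tag{4}$$

Indeed, suppose that $j$ fires $u$ times during one passage through $A$. Any $k$ consecutive phases of $j+1$ include one in $A$. Hence $j+1$ is updated from within $A$ at least $\lfloor u/k\rfloor$ times during the passage. Such an update contributes to $v_j-u_j$ if it is a firing of $j+1$, and to $v_{j+1}-u_{j+1}$ otherwise.

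If $u\ge k$, the passage therefore contributes at least $u/(2k)$ to the left side of (4). A complete passage has at least $2k$ updates, so it contributes at least $1$ when $u<k$. The two possibly incomplete passages account for the $-1$.

To propagate (4) we use exponential weights, as in Agmon's method [12]. Fix a large even integer $\Lambda$, and set
$$\nu=\frac1{16k\Lambda^2},\qquad\gamma=\frac\nu{20},\qquad3ae^\gamma=1+\frac\nu8.$$
Then $a>1/3$, and we take $1/6<b<a/2$. Let $\ell$ be the first multiple of $\Lambda$ above $K\gamma^{-1}\log N$, and divide the sites $1,\dots,\ell$ into groups of $\Lambda$. The shield event for site $0$ is that each group contains a lossy pair and that $D_j\le B_0e^{\gamma j/2}$ for $1\le j\le\ell$.

Within the $i$th group the second condition fails with probability $O(B_0^{-1}e^{-\gamma(i-1)\Lambda/2})$. For large $B_0$, the event therefore has probability at least
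$$\tfrac12\big[1-(1-p_0)^{\Lambda/2}\big]^{\ell/\Lambda}.$$
Since $\ell/\Lambda\le320kK\Lambda\log N+1$, this is at least $c_0N^{-\delta/4}$ once $\Lambda$ is large.

On this event, mark the slow site of one lossy pair in each group. Add a fictitious mark at distance $\Lambda$ beyond each extreme mark. Between consecutive marks $p\le j\le p'$, define
$$\chi_j=1+\nu(j-p)(p'-j),\qquad\psi_j=e^{-\gamma j}\chi_j.$$
Then $1\le\chi_j\le2$. The second difference of $\chi$ equals $-2\nu$ at unmarked sites and is at most $4\nu\Lambda$ at marked ones. It follows that
$$e^{\gamma j}\big[a(\psi_{j-1}+\psi_j+\psi_{j+1})-\psi_j\big]\le\begin{cases}-\nu/3,&j\text{ unmarked},\\ 1/(8k),&j\text{ marked}.\end{cases}$$

Multiply the last inequality in (3) by $\psi_j$ and sum. At each mark, (4) supplies an additional gain of at least $e^{-\gamma j}u_j/(4k)$, up to the constant $\psi_j$. We obtain
$$\frac\nu3\sum_{j=1}^\ell e^{-\gamma j}u_j\le\sum_{j=1}^\ell\psi_j(D_j+1)+\psi_1u_0+\psi_\ell u_{\ell+1}.$$
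The sum on the right is bounded independently of $N$, and $\psi_\ell u_{\ell+1}\le2$. Thus $u_0=0$ implies $u_1\le B$ for a constant $B$. Together with its mirror image, this proves (A).

The trap in (B) consists of a phase-locked core with a buffer on each side. The buffer turns the unknown influence of the environment into a known one. On $[0,0.18]$ define
$$\Phi'(y)=\varphi(y)=\frac{1-2y}{1-2y+2\Phi(y)},\qquad\Phi(0)=0,\tag{5}$$
and extend $\Phi$ as an odd function. Since $0\le\Phi\le y$, we have $\varphi\ge1-2y$ and hence $\Phi\ge y-y^2$. In particular,
$$\tfrac5{36}\le\Phi(\tfrac16)\le\tfrac16,\qquad\tfrac23\le\varphi(\tfrac16)\le\tfrac{12}{17}.\tag{6}$$

Number the sites outwards. Say that site $i$ has *accuracy* $\varepsilon$ if there are constants $\beta,B'>0$ such that $i$ is $B'$-shielded on its outer side and
$$|u_i-\varphi(y)(u_i+u_{i+1})|\le\varepsilon(u_i+u_{i+1})+B'\tag{7}$$
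in every admissible interval during which its height stays within $\beta$ of some $y\in[0,b]$. The constants must be independent of $N$, of $\omega_i$ and of the initial phases. A $B$-shielded site trivially has accuracy $1$.

Suppose that $i$ has accuracy $\varepsilon$, that $i-1$ does not fire, and that $\theta_i$ advances from $\theta$ to $\theta'$ within $A$ during an admissible interval. Cut this motion into pieces of length about $\sqrt{\omega_i}$ and apply (7) to each. As $\omega_i\to0$,
$$\big|\omega_iu_i-\Phi(\theta')+\Phi(\theta)\big|\le\varepsilon(\theta'-\theta)+o(1).\tag{8}$$

Now let $i+1$ have accuracy $\varepsilon$ and a sufficiently small frequency $\omega$. We show that $i$ has accuracy $0.7\varepsilon$. If $i$ does not fire, then $i+1$ receives at most $B'$ updates after leaving $A$, too few to return. Hence $u_{i+1}\le1/\omega$, and $i$ is shielded.

Next let the height of $i$ stay within $\beta$ of $y$, and follow $i+1$ through one turn. While it is above $y+\beta$ it cannot fire, so all but a bounded number of its updates come from $i$. While it is below $y-\beta$, site $i$ cannot fire, so (8) applies to $i+1$. The remaining updates number $O(\beta/\omega+1)$. Therefore, uniformly in $y$ as $\beta,\omega\to0$,
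$$\omega u_i=1-2y+o(1),\qquad|\omega u_{i+1}-2\Phi(y)|\le2y\varepsilon+o(1).$$
By (5), the relative error in (7) for this turn is at most $2y\varepsilon/(1-2y)+o(1)<0.7\varepsilon$. The two incomplete turns are absorbed into the new $B'$, uniformly for $\omega$ in a small closed interval of positive frequencies. Iterating, a finite buffer gives any prescribed accuracy, on an open set of frequencies and for all buffer phases.

The core has a right arm $1,\dots,m$ and a left arm $\tilde1,\dots,\tilde m$, with $1$ and $\tilde1$ adjacent. Tildes will always refer to the left arm. The frequencies are close to $\eta/P_j$ and $\eta/\tilde P_j$, with $\eta$ small. We first describe the motion in the limit of continuous phases and perfect buffers, measuring firings in units of $1/\eta$.

The sites take turns in the order $1,\dots,m,\tilde1,\dots,\tilde m$. Each crosses the bottom of its circle in one run, and becomes ready again after both neighbors have run. This resembles the edge-reversal schedules of Ref. [13].

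- Site $1$ starts at phase $-y_0$.
- For $j<m$, site $j$ stops at phase $y_j$, when $j+1$ has descended to $-y_j$ and takes over.
- Site $m$ climbs until it reaches the height $\tilde y_0$ at which $\tilde1$ is waiting. The left arm then runs in the same way.
- We arrange that $\tilde y_0<y_0$. At the end of the cycle, $m$ and $\tilde m$ therefore climb together to the waiting height of site $1$.

With primes denoting the next cycle, the final heights are $y_m=\tilde y_m=y_0'$. The numbers of firings are
$$u_j=P_j(y_{j-1}+y_j)\quad(j<m),\qquad u_m=P_m[\Phi(y_{m-1})+\Phi(y_m)],\tag{9}$$
and likewise on the left. Between two runs, a site is carried around the rest of its circle by its neighbors. Setting $u_{m+1}=0$, this gives
$$\begin{aligned}P_1(1-y_1-y_0')&=u_2+\tilde u_1,\\ \tilde P_1(1-\tilde y_1-\tilde y_0')&=\tilde u_2+u_1',\\ P_j(1-y_j-y_{j-1}')&=u_{j+1}+u_{j-1}'\qquad(2\le j\le m),\end{aligned}\tag{10}$$
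with the last line also holding on the left. Solved successively, these equations define a smooth map $\Psi$ of the $2m$ heights $y_0,\dots,y_{m-1},\tilde y_0,\dots,\tilde y_{m-1}$.

We now choose the $P_j$ so that $\Psi$ has a fixed point with all heights near $1/6$. Take $\kappa>0$ small and put
$$\rho=1-\kappa,\qquad\alpha=\frac1{1+\rho+1/\rho},\qquad c=\frac\alpha2,\qquad y_0=\frac1{1+\rho+\sqrt\rho}-c.$$
Let $y_j=\tilde y_j=c$ for $1\le j<m$. Define $u_1=\alpha$ and $u_{j+1}=r_ju_j$, where
$$r_{m-1}=\frac{\Phi(c)+\Phi(y_0)}{1-c-y_0},\qquad r_{j-1}=\frac1{\rho+1/\rho-r_j}.$$
By (6), $0.41\le r_{m-1}\le0.51$ for small $\kappa$. As $j$ decreases, the ratios increase towards $\rho$.

Put $\sigma=\rho+\sqrt\rho-r_1$ and $\tilde u_j=\sigma u_j$. Then set
$$P_j=\frac{u_j}\alpha\quad(1<j<m),\qquad P_m=\frac{u_{m-1}}{1-c-y_0},\qquad\tilde P_j=\sigma P_j\quad(j>1),$$
$$P_1=h=\alpha(1+\rho+\sqrt\rho),\qquad\tilde P_1=\sigma\tilde h,\qquad\tilde h=\alpha(1+r_1+1/\sigma),$$
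and $\tilde y_0=\alpha/\tilde h-c$. Substitution verifies (9) and (10). As $m\to\infty$, we have $r_1\to\rho$ and $\sigma\to\sqrt\rho$. For small $\kappa$ and then large $m$,
$$c<\tilde y_0<y_0<b,\tag{11}$$
and these three heights are $1/6+O(\kappa)$.

This motion obeys the minimum rule within the core. After the run of $j+1$, site $j<m$ rests at phase $c+u_{j+1}/P_j$, which lies between $0.3$ and $0.51$. While a running site has phase strictly between $-c$ and $c$, its predecessor is above $c$, its successor has not yet descended to $c$, and all other sites have height at least $\tilde y_0$.

A running site is above $c$ only at the start of the run of $1$ or $\tilde1$, or at the end of the run of $m$ or $\tilde m$. Its neighbors in the core are then within $O(\kappa)$ of their rest phases. Its only competitors are the waiting first and last sites, which (11) orders as described. At every handover the incoming site descends, while the outgoing one can only rise. The order of the runs is therefore unchanged by small perturbations.

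The main step is to show that this cycle attracts: *for small fixed $\kappa$ and all large $m\equiv1\pmod6$, every eigenvalue of $D\Psi$ at the fixed point has modulus less than one.*

Let $Q_1=1$ and $Q_j=P_j$ for $j>1$. Then
$$0.4\le Q_{j+1}/Q_j\le\rho,\qquad q:=Q_m/Q_{m-1}=\tfrac12+O(\kappa).$$
For an eigenvector with eigenvalue $\lambda$, write $\xi_j$ for the variation of $y_j$ when $j\ge1$, $\xi_*$ for that of $y_0$, and $w_j$ for that of $u_j$. Define $\xi_0$ by $w_1=\xi_0+\xi_1$. Then
$$h\xi_*=\xi_0+(1-h)\xi_1,\qquad\xi_m=\tilde\xi_m=\lambda\xi_*.\tag{12}$$
The last line of (10) becomes
$$\lambda L_j+R_j=0,\qquad L_j=Q_j\xi_{j-1}+w_{j-1},\qquad R_j=Q_j\xi_j+w_{j+1}\qquad(2\le j\le m).\tag{13}$$
Here $w_j=Q_j(\xi_{j-1}+\xi_j)$ for $j<m$, $w_{m+1}=0$, and
$$w_m=Q_m(\varphi_1\xi_{m-1}+\varphi_2\xi_m),\qquad\varphi_1=\varphi(c),\quad\varphi_2=\varphi(y_0).$$
The left arm satisfies the same equations, with $\tilde w_1=\sigma(\tilde\xi_0+\tilde\xi_1)$ and an overall factor $\sigma$.

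Each arm by itself is a contraction. To see this, set $\xi_0=\xi_m=0$ and $e_j=\xi_{j-1}+\xi_j$. We use the identity, valid for $p,p'>0$,
$$\frac{|px+p'(x+x')|^2}p=(p+p')|x|^2-p'|x'|^2+p'\Big(1+\frac{p'}p\Big)|x+x'|^2.$$
Summing it gives
$$\sum_{j=2}^m\frac{|L_j|^2}{Q_j}=\sum_{i=1}^{m-1}Q_i|\xi_i|^2+Q_m|\xi_{m-1}|^2+\sum_{i=1}^{m-1}Q_i\Big(1+\frac{Q_i}{Q_{i+1}}\Big)|e_i|^2.$$
For the other sum, note that $R_m=0$, replace $\varphi_1$ by $1$, and add the nonnegative term $j=1$. This gives
$$\sum_{j=2}^m\frac{|R_j|^2}{Q_j}\le Q_1|e_1|^2+\sum_{i=1}^{m-1}Q_{i+1}|\xi_i|^2+\sum_{i=2}^mQ_i\Big(1+\frac{Q_i}{Q_{i-1}}\Big)|e_i|^2.$$
Compare these term by term, using $e_m=\xi_{m-1}$. For the coefficient of $|\xi_{m-1}|^2$ we need $q(2+q)\le\rho(1+q)$, which holds for small $\kappa$. The other terms need only $Q_{i+1}\le\rho Q_i$. Thus
$$\sum_j|R_j|^2/Q_j\le\rho\sum_j|L_j|^2/Q_j.\tag{14}$$

Let $\Omega=\{|\lambda|>\rho^{1/4}\}\cup\{\infty\}$, and divide (13) by $\lambda$. By (14), for given $\xi_0$ and $\xi_*$, with $\xi_m=\lambda\xi_*$, the system has a unique solution. It is analytic in $\Omega$ and satisfies
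$$\sum_{j<m}Q_j|\xi_j|^2\le C_\kappa\big(|\xi_0|^2+Q_m|\xi_*|^2\big).\tag{15}$$

As $m\to\infty$, we have $Q_m\to0$ and $Q_j\to\rho^{j-1}$ for fixed $j$. The influence of $\xi_*$ on $\xi_j$ therefore vanishes. Any limit solves the semi-infinite system with these coefficients and has $\sum\rho^j|\xi_j|^2<\infty$. Inequality (14) holds for that system too, so this solution is unique.

Shifting $j$ by one preserves the semi-infinite system. Hence its solution is $\xi_j=\zeta^j\xi_0$, for an analytic function $\zeta(\lambda)$ with $\rho|\zeta|^2<1$. By Vitali's theorem the convergence is locally uniform in $\Omega$. With $z=\rho\zeta$ and $x=z^2/\lambda$, equation (13) reads
$$\rho+(1+\rho)z+x(1+\rho+z)=0,\qquad|z|^2<\rho.\tag{16}$$

Equation (16) shows that $z\ne0$, and that $\zeta=-1$ is possible only at $\lambda=1$. Conversely, $(-1)^j$ solves the system at $\lambda=1$, so $\zeta(1)=-1$. We shall use (16) in the equivalent form
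$$(\lambda-1)\zeta=(1+\zeta)(\lambda+z+\lambda/z),\tag{17}$$
which also gives $\zeta'(1)=1/(\rho+1/\rho-1)>0$.

It remains to impose the first two lines of (10). They say that the two quantities
$$\begin{aligned}E&=\lambda w_1-(\lambda-1)h\xi_1+w_2+\tilde w_1,\\ \tilde E&=\lambda\tilde w_1-(\lambda-1)\sigma\tilde h\tilde\xi_1+\tilde w_2+\lambda w_1\end{aligned}$$
vanish. For large $m$, we can eliminate $\xi_*$ by (12) and (15). This gives $(E,\tilde E)=M_m(\lambda)\mathbf v$, where $\mathbf v=(\xi_0,\sigma\tilde\xi_0)$. An eigenvector with $|\lambda|\ge1$ has $\mathbf v\ne0$, by uniqueness.

By (17), $M_m/\lambda$ converges locally uniformly in $\Omega$ to $M/\lambda$, where
$$M=(1+\zeta)\begin{pmatrix}g&1\\\lambda&\tilde g\end{pmatrix},\qquad g=-\frac\lambda zH,\qquad H=h-(1-h)(z+x).$$
The quantities $\tilde g$ and $\tilde H$ are defined in the same way with the limiting value of $\tilde h$. We have
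$$h=1-\frac\kappa2+O(\kappa^2),\qquad\tilde h=1-\frac\kappa6+O(\kappa^2),\qquad\det(M/\lambda)=\frac{(1+\zeta)^2}{z^2}(H\tilde H-x).$$

The last factor has no zero with $|\lambda|\ge1$, including infinity. At such a zero $|x|<\rho$, and $x=H\tilde H=1+O(\kappa)$. Then (16) forces $z=-1+O(\kappa)$, so $z+x=O(\kappa)$. Consequently $x=h\tilde h+O(\kappa^2)=1-2\kappa/3+O(\kappa^2)$, which contradicts $|x|<1-\kappa$.

Any sequence of eigenvalues with $|\lambda_m|\ge1$ and $m\to\infty$ must therefore tend to $1$. At that point
$$M'(1)=\zeta'(1)\begin{pmatrix}g(1)&1\\1&\tilde g(1)\end{pmatrix},\qquad g(1)=(1-h)(1-\rho)+\frac h\rho>1,$$
and likewise $\tilde g(1)>1$. So $M'(1)$ is symmetric and positive definite.

The position of these last eigenvalues is decided by the small matrix $M_m(1)$. Set $\lambda=1$, and put
$$W=Q_m(\xi_{m-1}+\xi_m),\qquad V=w_m=\varphi_1W+Z,\qquad Z=(\varphi_2-\varphi_1)Q_m\xi_m.$$
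Define $\tilde W$ and $\tilde V$ by the same formulas from the $\tilde\xi_j$. Equation (13) says that $w_m,w_{m-1},w_{m-2},\dots$ repeat the pattern $V,-W,W-V$. Since $m\equiv1\pmod3$, we have $w_1=V$ and $w_2=W-V$. Hence
$$E=W+\sigma\tilde V,\qquad\tilde E=\sigma\tilde W+V.$$

Since $m$ is odd, $\xi_0+\xi_m=\sum_{j=1}^m(-1)^{m-j}(\xi_{j-1}+\xi_j)$. Put $t_i=Q_m/Q_{m-i}$ for $0\le i<m$, and $t_i=0$ for $i\ge m$. Then $Q_m(\xi_0+\xi_m)=JW+J'Z$, where
$$J=1-\varphi_1+\sum_{n\ge0}(-1)^n\big[\varphi_1t_{3n}+t_{3n+1}+(1-\varphi_1)t_{3n+2}\big],$$
$$J'=-\sum_{n\ge0}(-1)^n(t_{3n+2}+t_{3n+3}).$$
The $t_i$ are nonincreasing, so $1-\varphi_1\le J\le3$ and $|J'|\le2$.

As $m\to\infty$, equation (12) and $\zeta(1)=-1$ give $\xi_m=\tilde\xi_m=\xi_0+o(1)|\mathbf v|$. Also $\sigma=1+O(\kappa)$, and both $\varphi_1$ and $\varphi_2$ equal $\varphi_0+O(\kappa)$, where $\varphi_0=\varphi(1/6)$. Thus $W$ and $\tilde W$ equal $Q_m/J$ times $2\xi_0$ and $\xi_0+\tilde\xi_0$, respectively, up to the errors shown in
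$$M_m(1)=\frac{Q_m}J\left[\begin{pmatrix}2+\varphi_0&\varphi_0\\1+2\varphi_0&1\end{pmatrix}+O(\kappa)+o(1)\right].\tag{18}$$
The $O(\kappa)$ term is uniform in $m$.

The symmetric part of the displayed matrix has determinant $(1+\varphi_0)(7-9\varphi_0)/4$. This is positive because $\varphi_0\le12/17<7/9$. For small $\kappa$ and large $m$, the numbers $\mathbf v^*M_m(1)\mathbf v$ with $\mathbf v\ne0$ are therefore nonzero and lie in a fixed sector $|\arg|\le\vartheta<\pi/2$.

If $M_m(\lambda_m)\mathbf v=0$ with $|\mathbf v|=1$ and $\lambda_m\to1$, convergence of the derivatives gives
$$1-\lambda_m=\frac{\mathbf v^*M_m(1)\mathbf v}{\mathbf v^*M'(1)\mathbf v+o(1)}.$$
So $1-\lambda_m$ is nonzero, tends to zero, and stays in a sector strictly inside the right half-plane. This forces $|\lambda_m|<1$, and the stability of the cycle is proved.

We can now return to the discrete model and finish (B). Fix $\kappa$ and $m$ as above. In a suitable norm, $\Psi$ reduces the distance to its fixed point by a factor $\mu<1$ on a small ball of radius $r$. Choose the ball so small that the order of the runs persists and the lowest core site always stays strictly below $b$.

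Attach buffers that give $m$ and $\tilde m$ accuracy $\varepsilon$. Take the core frequencies within relative error $\eta$ of $\eta/P_j$ and $\eta/\tilde P_j$. Take the initial core phases close to those at the start of the cycle.

As long as the elapsed time is admissible, a core site can fire only when it is the lowest in the core. Firings elsewhere affect the core only through $m$ and $\tilde m$. Between their runs these two sites receive at most $B'$ updates from the buffers, and during their runs (8) holds. At each handover, the relevant heights agree up to $O(\eta)$.

Following the finitely many runs of a cycle in order, we conclude that they occur as prescribed. Equations (9) and (10) hold up to errors $O(\varepsilon)+o(1)$ as $\eta\to0$, uniformly over the cycles. Choose $\varepsilon$, and then $\eta$, so that the resulting error in $\Psi$ is less than $(1-\mu)r$. The handover heights then never leave the ball.

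Some core site is consequently below $b$ at the next step, so that step is admissible too. Induction on time proves (B), and with it the theorem. ∎

The proof uses only the order of the heights. The theorem therefore holds for any fitness that is a continuous, strictly increasing function of $|\theta|$, with $1/4$ replaced by the value at $|\theta|=1/6$. This is the level below which one third of the invariant measure lies.

No equidistributed rule can sustain activity forever below that quantile, by the summation used after (3). The fraction $1/3$ is also the threshold of the random-neighbor model [9]. Here it is attained on the ring, where random updating gives about $2/3$. Long memory can thus lower the threshold to its smallest possible value, contrary to the trend suggested in Refs. [6,7].

The result has limits. The traps are very rare, and we have not estimated the size at which they first appear. There is therefore no conflict with the simulations at $N=2^{12}$, which may describe a long crossover. The initial phases must cover the circle, so the restriction to a quarter period used in Ref. [7] is not covered. We also treat every polynomial time scale, but not the limit $t\to\infty$ at fixed $N$. A critical state with any finite dynamical exponent would already be visible within our time range.

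In summary, independent random frequencies allow small groups of sites to lock together and fire with almost no waste. In a large system these groups fix the threshold at $1/4$, while the lossy regions between them confine the avalanches. Within the class considered, the threshold and the exponent $\tau_a=0$ do not depend on the frequency distribution, which answers for this class the last question raised in Ref. [6].

Several questions remain open. Does the localization persist for all times? What happens when the spectrum contains no slow frequencies? Do stable traps reach the corresponding quantile $1/(2d+1)$ in dimension $d$?

---

[1] P. Bak, C. Tang and K. Wiesenfeld, Phys. Rev. Lett. **59**, 381 (1987).

[2] P. Bak and K. Sneppen, Phys. Rev. Lett. **71**, 4083 (1993).

[3] R. Meester and D. Znamenski, Ann. Probab. **31**, 1986 (2003); Commun. Math. Phys. **246**, 63 (2004).

[4] O. Hénard, *Avalanche sharpness and the stationary state of the Bak-Sneppen model on $\mathbb Z^d$*, arXiv:2611.21862.

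[5] M. Paczuski, S. Maslov and P. Bak, Phys. Rev. E **53**, 414 (1996).

[6] P. De Los Rios, A. Valleriani and J. L. Vega, Phys. Rev. E **56**, 4876 (1997), cond-mat/9702068.

[7] P. De Los Rios, A. Valleriani and J. L. Vega, *Self-organized criticality in deterministic systems with disorder*, cond-mat/9706209.

[8] Á. Corral, C. J. Pérez and A. Díaz-Guilera, Phys. Rev. Lett. **78**, 1492 (1997).

[9] H. Flyvbjerg, K. Sneppen and P. Bak, Phys. Rev. Lett. **71**, 4087 (1993).

[10] A. Gillett, R. Meester and M. Nuyens, *Bounds for avalanche critical values of the Bak-Sneppen model*, math/0508167.

[11] R. B. Griffiths, Phys. Rev. Lett. **23**, 17 (1969).

[12] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[13] V. C. Barbosa and E. Gafni, ACM Trans. Program. Lang. Syst. **11**, 562 (1989).
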